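\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{itheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\lih}{\ell_{\infty,\infty,1/2}}

\begin{document}

\title{Gaussian and Rademacher cotype of operators on $C(K)$\\ without majorizing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Junge's comparison theorem for operators
$T:C(K)\to F$. Let $X$ be a $q$-convex maximal symmetric sequence space,
$2<q<\infty$, and let $Y$ be the space of diagonal operators from $\lih$ to $X$.
The theorem says that the Gaussian cotype $X$ and Rademacher cotype $Y$ constants of $T$,
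computed with $n$ vectors, are equivalent uniformly in $n$. The proof has two steps.
\begin{enumerate}
\item A random partition of $K$ compares the $(Y,2)$- and $(Y,1)$-summing norms.
\item A second moment computation for a randomly shifted Gaussian vector bounds the
Gaussian cotype $X$ constant by the $(Y,2)$-summing norm.
\end{enumerate}
No majorizing measures, chaining, Gaussian comparison inequalities or factorization
theorems are used.
\end{abstract}

\section*{Introduction}

The cotype of an operator defined on a space $C(K)$ can be read off from summing
inequalities. For Rademacher averages this goes back to \cite{MAU}.

\begin{itheorem}[Maurey]\label{maurey}
For $2<q<\infty$, the operators on $C(K)$ of Rademacher cotype $q$, the
$(q,1)$-summing ones and the $(q,2)$-summing ones form the same class.
\end{itheorem}

Gaussian averages were treated by Montgomery-Smith \cite{MSM} and Talagrand \cite{TAL},
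who built on Pisier's factorization theorem \cite{PIS} and on the majorizing measure
theorem \cite{TA1}. Here a logarithm appears.

\begin{itheorem}[Talagrand]\label{talagrand}
For $2<q<\infty$, an operator $T:C(K)\to F$ has Gaussian cotype $q$ exactly when there is
a constant $c$ such that
\[
 \Big(\sum_k\Big(\frac{\|Tx_k\|}{\sqrt{\log(k+1)}}\Big)^q\Big)^{1/q}
 \le c\,\sup_{t\in K}\sum_k|x_k(t)|
\]
whenever $(\|Tx_k\|)_k$ is non-increasing.
\end{itheorem}

Junge \cite{JU} extended both results to general sequence spaces and to a prescribed
number of vectors. Given a sequence space $X$, let $\pi^n_{X,p}(T)$, $rc^n_X(T)$ and
$gc^n_X(T)$ be the least constants such that, for all $x_1,\dots,x_n\in C(K)$,
\[
 \big\|(\|Tx_k\|)_{k\le n}\big\|_X\le
 \begin{cases}
 \pi^n_{X,p}(T)\ \sup_{t\in K}\big(\sum_k|x_k(t)|^p\big)^{1/p},\\[3pt]
 rc^n_X(T)\ \big(\E\|\sum_k\varepsilon_kx_k\|_\infty^2\big)^{1/2},\\[3pt]
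 gc^n_X(T)\ \big(\E\|\sum_kg_kx_k\|_\infty^2\big)^{1/2}.
 \end{cases}
\]
The supremum in the first line is the usual weak $\ell_p$ norm of $(x_k)$ in $C(K)$.
The purpose of this note is a new proof of the following theorem, the main result of
\cite{JU}.

\begin{itheorem}[Junge]\label{main}
Let $2<q<\infty$, let $X$ be a $q$-convex maximal symmetric sequence space, and let $Y$ be
the space of diagonal operators from $\lih$ to $X$. There is a constant $c=c(q,X)$ such
that, for every $n$ and every operator $T:C(K)\to F$,
\[
 c^{-1}\,rc^n_Y(T)\le gc^n_X(T)\le c\,rc^n_Y(T).
\]
\end{itheorem}

We obtain $c=3M^q(X)(\frac12-\frac1q)^{-3/2}$, where $M^q(X)$ is the $q$-convexity
constant. Theorems \ref{maurey} and \ref{talagrand} come out of the proof.

The argument in \cite{JU} has three main ingredients. The first is Talagrand's theorem
that a bounded Gaussian process factors through the diagonal operator
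$(\log(k+1))^{-1/2}$ on $c_0$, a consequence of the majorizing measure theorem. The second
is Theorem \ref{maurey}. The third is a pair of quotient formulas, which rest on trace
duality \cite{DJ} and on an extreme point lemma. Short proofs of the majorizing measure
theorem have recently been found by Liu \cite{LIU} and Zadik \cite{ZAD}. They pass through
a rate-distortion integral and a minimax argument. To use them here one must still derive
the factorization by chaining, and the other two ingredients are unaffected. The short
proof of subgaussian comparison in \cite{ST} takes \cite{TA1} as its input.

Our proof needs none of the three ingredients. The only lower bound for Gaussian averages
that we use is
\[
 \E N(V)\le\big(\E e^{\langle V,V'\rangle}\big)^{1/2}\big(\E N(G)^2\big)^{1/2},
\]
where $N$ is a seminorm, $G$ is a standard Gaussian vector and $V,V'$ are independent
copies of a bounded random vector. It follows from the inequalities of Jensen and
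Cauchy--Schwarz. We apply it to a vector $V$ built from the measures that represent $T$.
Its coordinates carry the large factors $\sqrt{\log(k+1)}$, but $q$-convexity forces two
independent copies to have little overlap. The arithmetic-geometric mean inequality then
controls all scales at once.

Several ideas are borrowed. The passage through $\pi^n_{Y,1}$ and $\pi^n_{Y,2}$ is that
of Maurey and Junge. The formula $\E e^{\langle V,V'\rangle}$ for the second moment of a
Gaussian mixture density is the standard tool of Ingster and Suslina \cite{IS} in
hypothesis testing. Shifts of Gaussian measure occur in the proof of the dual Sudakov
inequality in \cite{LET}. Pathak and Zhivotovskiy \cite{PZ} and Zadik \cite{ZAD} bound
Gaussian widths from below through the model ``signal plus Gaussian noise''; they work
with estimation errors at all noise levels, whereas one noise level suffices here. The
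partition in Section 2 is the classical race of exponential clocks, also known as the
Gumbel-max trick, and heavy-tailed random multipliers are familiar from the
Nikishin--Maurey--Pisier factorization theory, see \cite{PIS}. I have not found these
devices applied in this way to Theorem \ref{main}.

\section*{Preliminaries}

The scalar field $\K$ is $\R$ or $\mathbb C$, $K$ is a compact Hausdorff space and $F$ is
a Banach space. The $\varepsilon_k$ are independent random signs, the $g_k$ are
independent real standard Gaussian variables, and $G=(g_1,\dots,g_n)$. Products and powers
of sequences are taken coordinatewise, $b^*$ is the non-increasing rearrangement of $|b|$,
and $\|\cdot\|_p$ is the $\ell_p$ norm. We fix $n$, an operator $T:C(K)\to F$ and
$2<q<\infty$, and put
\[
 \frac1{q'}=1-\frac1q,\qquad \delta=\frac12-\frac1q,\qquad
 \sigma_k=\frac1{\sqrt{\log(k+1)}}.
\]
A \emph{lattice norm} $Z$ on $\K^n$ is a norm such that $|b|\le|b'|$ implies
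$\|b\|_Z\le\|b'\|_Z$. The three constants of the introduction make sense for any such norm.

Let $x_1,\dots,x_n\in C(K)$. Choose $\varphi_k$ in the unit ball of $F^*$ with
$\varphi_k(Tx_k)=\|Tx_k\|$. The functionals $T^*\varphi_k$ are regular Borel measures.
Let $\nu$ be the sum of their variations and write $T^*\varphi_k=h_k\nu$ with $h_k$ Borel.
We call $(\nu,h)$ a \emph{norming system} for $(x_k)$. It satisfies
\begin{equation}\label{norming}
 \int x_kh_k\,d\nu=\|Tx_k\|,\qquad \int|h_k|\,d\nu\le\|T\|.
\end{equation}
Moreover, for every lattice norm $Z$, $1\le p<\infty$ and every Borel map $y:K\to\K^n$,
\begin{equation}\label{borel}
 \sup_t\|y(t)\|_p\le1\quad\Longrightarrow\quad
 \Big\|\Big(\int y_kh_k\,d\nu\Big)_k\Big\|_Z\le\pi^n_{Z,p}(T).
\end{equation}
For continuous $y$ this holds because $|\int y_kh_k\,d\nu|\le\|Ty_k\|$. In general, the
density of $C(K)$ in $L_1(\nu)$ gives continuous maps $y^{(m)}\to y$ almost everywhere.
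Divide $y^{(m)}(t)$ by $\max(1,\|y^{(m)}(t)\|_p)$ and apply dominated convergence.

\section{Convex sequence spaces}

Only the first $n$ coordinates of a sequence space will matter. On them, a maximal
symmetric sequence space $X$ in the sense of \cite{JU} is a permutation invariant lattice
norm with $\|e_k\|_X=1$. The unit ball of $\lih$ is $\{\tau:\tau^*\le\sigma\}$, so the
space $Y$ of Theorem \ref{main} has the lattice norm
\[
 \|b\|_Y=\sup\{\|\tau b\|_X:\tau^*\le\sigma\}.
\]
A lattice norm $Z$ is \emph{$q$-convex with constant $M$} if
\[
 \Big\|\Big(\sum_j|b^j|^q\Big)^{1/q}\Big\|_Z\le M\Big(\sum_j\|b^j\|_Z^q\Big)^{1/q}
\]
for all finite families of vectors $b^j$. In that case every bounded random vector $b$ in
$\K^n$ satisfies
\begin{equation}\label{convex}
 \big\|(\E|b|^q)^{1/q}\big\|_Z\le M\big(\E\|b\|_Z^q\big)^{1/q}.
\end{equation}
This is the definition if $b$ takes finitely many values, and follows by uniform
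approximation otherwise.

From now on $X$ and $Y$ are as in Theorem \ref{main}, and $M=M^q(X)$.

\begin{lemma}\label{spaces}
\begin{enumerate}
\item $Y$ is $q$-convex with constant $M$.
\item If $a_1\ge\dots\ge a_n\ge0$ and $\sum_ka_k|b_k|\le\|b\|_X$ for all $b\in\K^n$, then
\[
 \sum_k(k+1)^{2\delta}a_k^2\le2M^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply the $q$-convexity of $X$ to the vectors $\tau b^j$ and take the supremum over
$\tau$.

2. Applied to the vectors $b_ke_k$, $q$-convexity gives $\|b\|_X\le M\|b\|_q$. Hence
$\|a\|_{q'}\le M$, and $a_k\le Mk^{-1/q'}$ by monotonicity. Since $(2-q')/q'=2\delta<1$,
\[
 (k+1)^{2\delta}a_k^2\le2k^{2\delta}a_k^{2-q'}a_k^{q'}\le2M^{2-q'}a_k^{q'} .
\]
Now sum over $k$.
\end{proof}

\section{Random partitions and summing properties}

The following theorem is Junge's extension of Theorem \ref{maurey}, with the same order of
constant. We prove it by dominating the functions $|x_k|$ by averages of disjointly
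supported functions.

\begin{theorem}\label{summing}
If $Z$ is a lattice norm on $\K^n$ which is $q$-convex with constant $M$, then
\[
 \pi^n_{Z,1}(T)\le rc^n_Z(T)\le\pi^n_{Z,2}(T)\le M\delta^{-1/q'}\,\pi^n_{Z,1}(T).
\]
\end{theorem}

\begin{proof}
Write $x(t)=(x_k(t))_k$. The first two inequalities follow from
\[
 \sup_t\|x(t)\|_2\le\Big(\E\Big\|\sum_k\varepsilon_kx_k\Big\|_\infty^2\Big)^{1/2}
 \le\sup_t\|x(t)\|_1 .
\]
For the third, assume $\sup_t\|x(t)\|_2\le1$. Let $\eta_1,\dots,\eta_n$ be independent
exponential variables of mean one, and consider the disjoint random open sets
\[
 A_k=\big\{t\in K:\ |x_k(t)|^2/\eta_k>|x_j(t)|^2/\eta_j\ \text{ for all }j\ne k\big\}.
\]
If $x_k(t)\ne0$, then given $\eta_k=s$ the event $t\in A_k$ has probability
$\prod_{j\ne k}\exp(-s|x_j(t)|^2/|x_k(t)|^2)$. Therefore
\[
 \E\big[\eta_k^{-1/2}1_{A_k}(t)\big]
 =\int_0^\infty s^{-1/2}\exp\Big(-s\frac{\|x(t)\|_2^2}{|x_k(t)|^2}\Big)ds
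 =\Gamma(\tfrac12)\frac{|x_k(t)|}{\|x(t)\|_2}\ge|x_k(t)|.
\]
The inequality between the outer terms is trivial if $x_k(t)=0$.

Take a norming system $(\nu,h)$ and set $b_k=\int_{A_k}|h_k|\,d\nu$. By \eqref{borel} with
$p=1$ and $y_k=1_{A_k}\overline{\operatorname{sgn}h_k}$, the random vector $b$ satisfies
$\|b\|_Z\le\pi^n_{Z,1}(T)$. By \eqref{norming}, Fubini's theorem and H\"older's inequality,
\[
 \|Tx_k\|\le\int|x_k||h_k|\,d\nu\le\E\big[\eta_k^{-1/2}b_k\big]
 \le\Gamma(1-q'/2)^{1/q'}\,(\E b_k^q)^{1/q}.
\]
Here $1-q'/2=q'\delta\in(0,1)$, so $\Gamma(1-q'/2)\le1/(q'\delta)\le1/\delta$. Take the
$Z$-norm of both sides and apply \eqref{convex}.
\end{proof}

\begin{rem}
For $1<r<q$, use $|x_j|^r$ and $\eta_k^{-1/r'}$ in place of $|x_j|^2$ and $\eta_k^{-1/2}$.
The integral becomes $\Gamma(1/r)|x_k(t)|/\|x(t)\|_r$. As $\Gamma(1/r)\ge r/2$, the same
proof gives
$\pi^n_{Z,r}(T)\le\frac{2M}{r}(\frac1r-\frac1q)^{-1/q'}\pi^n_{Z,1}(T)$, the estimate of
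\cite[Theorem 2.2]{JU}.
\end{rem}

\section{Gaussian shifts and cotype conditions}

For a seminorm $N$ on $\K^n$ put $\ell(N)=(\E N(G)^2)^{1/2}$. We begin with the inequality
announced in the introduction.

\begin{lemma}\label{shift}
Let $V$ be a bounded random vector in $\R^n$ and $V'$ an independent copy. Then
\[
 \E N(V)\le\ell(N)\,\big(\E e^{\langle V,V'\rangle}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $G$ independent of $V,V'$. With respect to the law of $G$, the law of $V+G$ has the
density $\rho(u)=\E\exp(\langle u,V\rangle-\|V\|_2^2/2)$. Integrating first in $G$, we find
\[
 \E\rho(G)^2=\E\exp\Big(\frac{\|V+V'\|_2^2-\|V\|_2^2-\|V'\|_2^2}{2}\Big)
 =\E e^{\langle V,V'\rangle}.
\]
By Jensen's inequality and the Cauchy--Schwarz inequality,
\[
 \E N(V)\le\E N(V+G)=\E[N(G)\rho(G)]\le\ell(N)\big(\E\rho(G)^2\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{weights}
Let $\nu$ be a finite measure, $f\in L_1(\nu;\K^n)$ and $w_1,\dots,w_n\ge1$. Put
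\[
 A=\int\|f(t)\|_2\,d\nu(t),\qquad B^2=\sum_kw_k\Big(\int|f_k|\,d\nu\Big)^2 .
\]
Then
\[
 \int N\big(\sqrt{\log w}\,f(t)\big)\,d\nu(t)\le2\,\ell(N)\,(A+B).
\]
\end{lemma}

\begin{proof}
Separating real and imaginary parts, it suffices to prove this for real $f$ without the
factor $2$. By homogeneity we may assume $A=1$. On the probability space with measure
$\|f(t)\|_2\,d\nu(t)$ consider the unit vector $v=f/\|f\|_2$ and $V=\sqrt{\log w}\,v$.
Then $\E|v_k|=\int|f_k|\,d\nu$, and the integral to be estimated is $\E N(V)$.

If $v'$ is an independent copy of $v$, then $\sum_k|v_kv_k'|\le1$. The
arithmetic-geometric mean inequality, with the remaining weight put on the number $1$, gives
\[
 e^{\langle V,V'\rangle}\le\prod_kw_k^{|v_kv_k'|}\le1+\sum_kw_k|v_kv_k'| .
\]
So $\E e^{\langle V,V'\rangle}\le1+B^2\le(1+B)^2$, and Lemma \ref{shift} applies.
\end{proof}

The next estimate does the work that is done by Talagrand's factorization theorem in
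\cite{JU}.

\begin{prop}\label{gauss}
$gc^n_X(T)\le\sqrt{2/\delta}\,\big(\pi^n_{Y,2}(T)+2M\|T\|\big)$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n\in C(K)$. By duality there are $a_k\ge0$ with
\[
 \sum_ka_k\|Tx_k\|=\big\|(\|Tx_k\|)_k\big\|_X,\qquad
 \sum_ka_k|b_k|\le\|b\|_X\quad(b\in\K^n).
\]
Since $X$ is symmetric, we may relabel so that $a_1\ge\dots\ge a_n$. Take a norming system
$(\nu,h)$ and put
\[
 N(u)=\Big\|\sum_ku_kx_k\Big\|_\infty,\qquad w_k=(k+1)^{2\delta},\qquad
 f_k=a_k\sigma_kh_k .
\]
Then $\sqrt{\log w}\,f=\sqrt{2\delta}\,ah$. By \eqref{norming} and Lemma \ref{weights},
\begin{align*}
 \big\|(\|Tx_k\|)_k\big\|_X&=\int\sum_ka_kh_k(t)x_k(t)\,d\nu(t)\\
 &\le\int N(ah(t))\,d\nu(t)\le\sqrt{2/\delta}\;\ell(N)\,(A+B).
\end{align*}
To bound $A$, let $y(t)=\overline{f(t)}/\|f(t)\|_2$, with $y(t)=0$ where $f(t)=0$, and let
$b_k=\int y_kh_k\,d\nu$. By \eqref{borel} with $p=2$,
\[
 A=\sum_ka_k\sigma_kb_k\le\|\sigma b\|_X\le\|b\|_Y\le\pi^n_{Y,2}(T).
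\]
Finally, \eqref{norming}, $\sigma_k^2\le2$ and Lemma \ref{spaces} give
\[
 B^2\le2\|T\|^2\sum_k(k+1)^{2\delta}a_k^2\le4M^2\|T\|^2 .\qedhere
\]
\end{proof}

Theorem \ref{main} is contained in the following more precise statement.

\begin{theorem}\label{compare}
With $M=M^q(X)$ and $\delta=\frac12-\frac1q$,
\begin{enumerate}
\item $\pi^n_{Y,1}(T)\le rc^n_Y(T)\le\pi^n_{Y,2}(T)\le M\delta^{-1/q'}\pi^n_{Y,1}(T)$;
\item $\frac13\,\pi^n_{Y,1}(T)\le gc^n_X(T)\le3M\delta^{-3/2}\,\pi^n_{Y,1}(T)$.
\end{enumerate}
In particular, Theorem \ref{main} holds with $c=3M\delta^{-3/2}$.
\end{theorem}

\begin{proof}
Part 1 is Theorem \ref{summing}, which applies to $Y$ by Lemma \ref{spaces}. Since
$\|e_1\|_Y=\sigma_1\ge1$, we have $\|T\|\le\pi^n_{Y,1}(T)$. Proposition \ref{gauss} and
part 1 now yield
\[
 gc^n_X(T)\le\sqrt{2/\delta}\,M\,(\delta^{-1/q'}+2)\,\pi^n_{Y,1}(T).
\]
Both terms in the bracket are at most $1/\delta$, so the upper bound in part 2 follows.

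The lower bound is the usual estimate for a weighted Gaussian maximum. From
$\Prob(\sigma_k^2g_k^2>s)\le(k+1)^{-s/2}$ we get
\[
 \E\sup_k\sigma_k^2g_k^2\le4+\sum_{k\ge1}\int_4^\infty(k+1)^{-s/2}ds
 =4+\sum_{k\ge1}\frac{2}{(k+1)^2\log(k+1)}\le9 .
\]
Let $\sup_t\sum_k|x_k(t)|\le1$ and $\tau^*\le\sigma$. Then
$\|\sum_kg_k\tau_kx_k\|_\infty\le\max_{k\le n}|\tau_kg_k|$. After a permutation of the
indices, we see that this maximum has $L_2$ norm at most $3$. Hence
$\|(\tau_k\|Tx_k\|)_k\|_X\le3\,gc^n_X(T)$. Take the supremum over $\tau$ and over $(x_k)$.
\end{proof}

\begin{rem}
In the upper bound for $gc^n_X(T)$ our argument loses a factor $\delta^{-1/2}$ against the
constant that can be extracted from the proof in \cite{JU}. This affects only the
behaviour of $c(q,X)$ as $q\to2$, which Theorem \ref{main} leaves unspecified.
\end{rem}

We finish with the two special cases singled out in \cite{JU}, using the same choices of
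$X$. The verification is included to keep the note self-contained.

\begin{cor}
Let $2<q<\infty$ and $T:C(K)\to F$. In the inequalities below, $(x_k)$ ranges over the
finite sequences for which $(\|Tx_k\|)$ is non-increasing.
\begin{enumerate}
\item Gaussian cotype $q$ of $T$ is equivalent to the existence of $c$ with
\[
 \Big(\sum_k(\sigma_k\|Tx_k\|)^q\Big)^{1/q}
 \le c\,\Big(\E\Big\|\sum_k\varepsilon_kx_k\Big\|_\infty^2\Big)^{1/2}.
\]
\item Rademacher cotype $q$ of $T$ is equivalent to the existence of $c$ with
\[
 \Big(\sum_k(\|Tx_k\|/\sigma_k)^q\Big)^{1/q}
 \le c\,\Big(\E\Big\|\sum_kg_kx_k\Big\|_\infty^2\Big)^{1/2}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
1. For $X=\ell_q$ the rearrangement inequality gives $\|b\|_Y=\|\sigma b^*\|_q$, and
Theorem \ref{main} applies. With this choice, part 2 of Theorem \ref{compare} gives
Theorem \ref{talagrand}.

2. Put $W(b)=\|b^*/\sigma\|_q$, fix $2<r<q$, and define
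\[
 \|b\|_X=\Big(\sum_{k\ge1}\sigma_k^{-q}
 \Big(\frac1k\sum_{j\le k}(b_j^*)^r\Big)^{q/r}\Big)^{1/q}.
\]
This is a weighted $\ell_q$ sum of the $r$-convex norms $\max_{|I|=k}\|1_Ib\|_r$. It is
therefore $r$-convex, by Minkowski's inequality in $\ell_{q/r}$. Clearly
$W(b)\le\|b\|_X$. For the converse, write the inner mean as
$\int_0^1(b^*_{\lceil\lambda k\rceil})^r\,d\lambda$. For given $j$ and $\lambda$, at most
$2/\lambda$ integers $k$ satisfy $\lceil\lambda k\rceil=j$, and each of them has
$\log(k+1)\le(1+2\log\frac1\lambda)\log(j+1)$. Minkowski's inequality gives
\[
 \|b\|_X^r\le W(b)^r\int_0^1(2/\lambda)^{r/q}\big(1+2\log\tfrac1\lambda\big)^{r/2}d\lambda ,
\]
and the integral is finite. After division by $\|e_1\|_X$ we thus have an $r$-convex
maximal symmetric sequence space whose norm is equivalent to $W$.

The associated space $Y$ is $\ell_q$ with an equivalent norm. Indeed, if $\tau$ is
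$\sigma$ arranged in the same order as $|b|$, then $W(\tau b)=\|b\|_q$. For arbitrary
$\tau^*\le\sigma$ we have $(\tau b)^*_{2k}\le(\tau b)^*_{2k-1}\le\sigma_kb_k^*$ and
$\sigma_k\le\sqrt2\,\sigma_{2k}$, so $W(\tau b)\le2\|b\|_q$. Apply Theorem \ref{main} with
$r$ in place of $q$.
\end{proof}

\bigskip
\noindent 2020 Mathematics Subject Classification: 46B07, 47B10, 60G15.

\end{document}
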